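# Regularity for $-\Delta+(-\Delta)^s$ from one convolution identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the regularity theorem of Su, Valdinoci, Wei and Zhang for $-\Delta u+(-\Delta)^su=g(x,u)$. It covers boundedness at critical growth, and the $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates in the interior and up to the boundary. We rewrite the equation as a Poisson equation for $u+K*u$, where $K$ is an explicit integrable kernel with small support. A geometric series then gives all four Hölder estimates. Boundedness follows from one differential inequality. The proof also reaches the endpoint $C^{1,2-2s}(\overline\Omega)$, $s>1/2$, for bounded right-hand sides.

## 1. Introduction

### Setting and statement

Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $0<s<1$. Put $k(z)=c_{n,s}|z|^{-n-2s}$, with any fixed normalization $c_{n,s}>0$, and
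$$(-\Delta)^s\varphi(x)=\mathrm{p.v.}\!\int(\varphi(x)-\varphi(x+z))\,k(z)\,dz,\qquad L=-\Delta+(-\Delta)^s,$$
$$\mathcal E(u,\varphi)=\tfrac12\iint (u(x)-u(y))(\varphi(x)-\varphi(y))\,k(x-y)\,dx\,dy .$$

Given $f\in L^1_{\rm loc}(\Omega)$, a *weak solution* of $Lu=f$ is a measurable $u:\mathbb R^n\to\mathbb R$ with $u|_\Omega\in H^1(\Omega)$, $\mathcal E(u,u)<\infty$, and
$$\int_\Omega\nabla u\cdot\nabla\varphi+\mathcal E(u,\varphi)=\int_\Omega f\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega).\tag{1}$$
It is a *Dirichlet solution* if also $u\in H^1_0(\Omega)$ and $u=0$ outside $\Omega$. Functions in $H_0^1(\Omega)$ are always extended by zero, so they belong to $H^1(\mathbb R^n)$.

Let $p=2^*=2n/(n-2)$ if $n\ge3$, and let $p\in(2,\infty)$ be arbitrary if $n\le2$. The growth condition is
$$|g(x,t)|\le c\,(1+|t|^{p-1}).\tag{2}$$
After doubling $c$, it includes the same condition with any $q\in[1,p]$ in place of $p$. Bounds on $g$ are understood for almost every $x$ and all $t$ in the stated range.

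**Theorem.** *Let $u$ be a weak solution of $Lu=g(x,u)$ in $\Omega$, and let $0<\alpha<1$. Put $M=\|u\|_{L^\infty(\mathbb R^n)}$ and $I=[-\|u\|_{L^\infty(\Omega)},\|u\|_{L^\infty(\Omega)}]$.*

*Suppose first that $u$ is a Dirichlet solution and that (2) holds.*

**(a)** *The function $u$ is bounded, and for every $m>p$,*
$$M\le C\Big(1+\int_\Omega|u|^m\Big)^{1/(m-p)}.$$

**(b)** *If $\alpha\le2-2s$ and $\partial\Omega\in C^{1,\alpha}$, then*
$$\|u\|_{C^{1,\alpha}(\overline\Omega)}\le C(1+M^{p-1}).$$

**(c)** *If $\alpha\le1-2s$, $\partial\Omega\in C^{2,\alpha}$ and $g\in C^\alpha(\overline\Omega\times I)$, then*
$$\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C\big(M+(1+M^{p-1})\|g\|_{C^\alpha(\overline\Omega\times I)}\big).$$

*Suppose instead only that $M<\infty$. Let $V\Subset\Omega$ be open, $\rho=\operatorname{dist}(V,\partial\Omega)$, and $U=\{x:\operatorname{dist}(x,V)<\rho/2\}$.*

**(d)** *If $g$ is bounded on $U\times I$, then*
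$$\|u\|_{C^{1,\alpha}(\overline V)}\le C\big(M+\|g\|_{L^\infty(U\times I)}\big).$$

**(e)** *If $G:=\|g\|_{C^\alpha(\overline U\times I)}<\infty$, then*
$$\|u\|_{C^{2,\alpha}(\overline V)}\le C(M+G)(1+G).$$

*The constant depends on $n,p,m,c,\Omega$ in (a), on $n,p,s,\alpha,c,\Omega$ in (b) and (c), and on $n,s,\alpha,\rho$ in (d) and (e).*

Parts (a)–(e) contain, in that order, Theorems 1.1, 1.3, 1.6, 1.4 and 1.5 of Su, Valdinoci, Wei and Zhang [1]. To recover their estimates, take $m=p(p+1)/2$ in (a), and use $M^{p-1}\le1+M^p$ in (b) and (c). For $n\le2$, [1] writes $2^*=\infty$, which we read as an arbitrary finite exponent.

### Previous results

In [1], boundedness is proved by a preliminary gain of integrability followed by Moser iteration. The interior estimates use mollification, cutoffs, interpolation of scaled norms and an absorption lemma, once for each order. Part (b) is stated there for $C^{1,1}$ domains and $\alpha<2-2s$, and is deduced from a $W^{2,q}$ theory for $L$ following [2]. Part (c) uses the maximum principle and the method of continuity. That argument follows Biagi, Dipierro, Valdinoci and Vecchi [3], who treated the linear case with $\alpha<1-2s$.

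The sharpest boundary result I know is due to Abatangelo, Affili and Cozzi [4]. For $s>1/2$ they reach $C^{1,2-2s}(\overline\Omega)$, assuming a Hölder right-hand side and a $C^{2,\gamma}$ boundary. Their proof uses weighted Hölder spaces, barriers and a fixed point argument. They also show by examples that the exponents $2-2s$ and $1-2s$ are optimal. Antonini and Cozzi [5] allow $C^{1,\alpha}$ boundaries, and obtain $C^{1,\theta}(\overline\Omega)$ for some $\theta>0$ by boundary flattening and Campanato estimates.

In the interior, Wang, Wu and Zhang [6] prove pointwise estimates of every order for classical solutions. They use Campanato iteration, a barrier and approximation by $s$-harmonic functions. Kühn [7] derives interior Schauder estimates for Lévy operators from gradient bounds on transition densities. The papers [4, 5, 7] treat more general operators than we do.

### What is new

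The main contribution is the proof. The single identity (5) below reduces (b)–(e) to the Poisson equation, and the only regularity results we quote concern the Laplacian. We use no barriers, weighted norms, interpolation of Hölder norms, continuity method, or Moser or Campanato iteration. We also need no existence theorem or maximum principle for $L$.

Part (b) is also stronger than the cited statements for this operator. It allows the endpoint exponent, a merely bounded right-hand side and a $C^{1,\alpha}$ boundary at the same time.

The ingredients are classical. Our kernel is a truncated Riesz kernel, and Lemma 1 localizes the formula $(-\Delta)^s=-\Delta\,I_{2-2s}$ for Riesz potentials [8, Ch. V]. A finite geometric series with a smoothing remainder is the usual parametrix device. The proof of (a) combines the absorption idea of Brezis and Kato [9] with the level-set differential inequality of Ladyzhenskaya and Ural'tseva [10, Ch. 2, §5]. Mosconi [11] gives a level-set proof of boundedness for local problems with critical growth.

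### Facts quoted about the Laplacian

Let $\Gamma:H^{-1}(\Omega)\to H^1_0(\Omega)$ be the inverse of $-\Delta$. We use three estimates from [12].

**(P1)** If $w$ is bounded and $-\Delta w=F$ in distributions in $B_{3R}$, then, with $C=C(n,\alpha,R)$,
$$\|w\|_{C^{1,\alpha}(B_{2R})}\le C\big(\|w\|_{L^\infty(B_{3R})}+\|F\|_{L^\infty(B_{3R})}\big),$$
$$\|w\|_{C^{2,\alpha}(B_{2R})}\le C\big(\|w\|_{L^\infty(B_{3R})}+\|F\|_{C^\alpha(B_{3R})}\big).$$
These are Theorems 3.9 and 4.6, applied to mollifications of $w$.

**(P2)** If $\partial\Omega\in C^{1,\alpha}$, then, by Theorems 8.16, 8.33 and 8.34,
$$\|\Gamma(F+\operatorname{div}X)\|_{C^{1,\alpha}(\overline\Omega)}\le C(n,\alpha,\Omega)\big(\|F\|_{L^\infty(\Omega)}+\|X\|_{C^\alpha(\overline\Omega)}\big).$$

**(P3)** If $\partial\Omega\in C^{2,\alpha}$, then, by Theorems 3.7, 6.6 and 6.14,
$$\|\Gamma F\|_{C^{2,\alpha}(\overline\Omega)}\le C(n,\alpha,\Omega)\|F\|_{C^\alpha(\overline\Omega)}.$$

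Here and below, an estimate includes the assertion that the function lies in the space on the left whenever the right side is finite.

## 2. Reduction to the Poisson equation

For $J\in L^1(\mathbb R^n)$ and $0<\alpha<1$, put
$$N_\alpha(J)=\|J\|_1+\sup_{h\ne0}|h|^{-\alpha}\|J(\cdot+h)-J\|_1 .$$
Directly from this definition,
$$\|J*v\|_{C^\alpha(\mathbb R^n)}\le N_\alpha(J)\|v\|_\infty.\tag{3}$$

Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $0<r\le1$, split $k=k_0+k_1$, where $k_0=\chi(\cdot/r)\,k$. Then $k_1\in W^{1,1}(\mathbb R^n)$, and we put $a=\int k_1$. Writing radial functions as functions of the radius, define
$$Q(t)=\int_t^\infty\tau^{n-1}k_0(\tau)\,d\tau,\qquad K(z)=\int_{|z|}^\infty t^{1-n}Q(t)\,dt .$$
The kernel $K$ is radial, smooth away from $0$, and supported in $B_r$.

**Lemma 1.** *Let $0<\alpha<1$. With $C=C(n,s,\alpha)$:*

1. *If $\alpha\le2-2s$, then $N_\alpha(K)\le Cr^{2-2s-\alpha}$. In particular, $K\in L^1$ for every $s$.*
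2. *If $\alpha\le1-2s$, then $K\in W^{1,1}$ and $N_\alpha(\partial_iK)\le C$ for each $i$.*
3. *For $\varphi\in C_c^\infty(\mathbb R^n)$,*
$$(-\Delta)^s\varphi=-K*\Delta\varphi+a\varphi-k_1*\varphi.\tag{4}$$

*Proof.* Suppose that $J\in C^1(\mathbb R^n\setminus\{0\})$ is supported in $B_1$ and satisfies $|\nabla J(z)|\le b|z|^{\alpha-n-1}$. Integration along rays gives $|J(z)|\le Cb|z|^{\alpha-n}$. Splitting at $|z|=2|h|$, we get
$$\|J(\cdot+h)-J\|_1\le2\int_{|z|<3|h|}|J|+Cb|h|\int_{|z|>2|h|}|z|^{\alpha-n-1}\,dz\le Cb|h|^\alpha .$$
Thus $N_\alpha(J)\le Cb$.

Since $Q(t)+t|Q'(t)|\le Ct^{-2s}$, we have, uniformly in $r$,
$$|\nabla K(z)|\le C|z|^{1-n-2s},\qquad|D^2K(z)|\le C|z|^{-n-2s}.$$
Taking $J=K$ and $b=Cr^{2-2s-\alpha}$ proves part 1. Taking $J=\partial_iK$ and $b=C$ proves the bound in part 2. In that case the pointwise gradient is integrable. It is also the weak gradient, because $K$ is the $L^1$ limit of the Lipschitz functions $K(\max\{|z|,\varepsilon\})$, whose gradients are $1_{\{|z|>\varepsilon\}}\nabla K$.

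For part 3, fix $x$ and let $\Phi(t)=\int_{S^{n-1}}\varphi(x+t\omega)\,d\omega$, with counting measure if $n=1$. By the divergence theorem,
$$\Phi'(t)=t^{1-n}\int_{B_t}\Delta\varphi(x+z)\,dz.$$
As $\int_0^r tQ(t)\,dt<\infty$, we may apply Fubini's theorem twice:
$$\begin{aligned}\mathrm{p.v.}\!\int(\varphi(x+z)-\varphi(x))k_0(z)\,dz&=\int_0^\infty(\Phi(\tau)-\Phi(0))\,\tau^{n-1}k_0(\tau)\,d\tau\\&=\int_0^\infty\Phi'(t)Q(t)\,dt=\int\Delta\varphi(x+z)K(z)\,dz .\end{aligned}$$
So $k_0$ contributes $-K*\Delta\varphi$ to $(-\Delta)^s\varphi$. The kernel $k_1$ contributes $a\varphi-k_1*\varphi$. ∎

Now let $u$ be a weak solution of $Lu=f$ with $M=\|u\|_{L^\infty(\mathbb R^n)}<\infty$. For $\varphi\in C_c^\infty(\Omega)$ we have $\mathcal E(u,\varphi)=\int u\,(-\Delta)^s\varphi$. To see this, restrict the double integral to $|x-y|>\varepsilon$, use symmetry, and let $\varepsilon\to0$. Dominated convergence applies because the truncations of $(-\Delta)^s\varphi(x)$ are uniformly $O((1+|x|)^{-n-2s})$.

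Insert (4) into (1) and move the even kernels $K$ and $k_1$ onto $u$. In distributions in $\Omega$, this gives
$$\boxed{-\Delta(u+K*u)=F,\qquad F:=f-au+k_1*u.}\tag{5}$$
Since $k_1\in W^{1,1}$, we have $\|k_1*u\|_{W^{1,\infty}(\mathbb R^n)}\le C_rM$. Hence, on any open $D\subset\Omega$,
$$\begin{aligned}\|F\|_{L^\infty(D)}&\le\|f\|_{L^\infty(D)}+C_rM,\\ \|F\|_{C^\alpha(D)}&\le\|f\|_{C^\alpha(D)}+C_r\big(M+\|u\|_{C^\alpha(D)}\big).\end{aligned}\tag{6}$$

To handle the nonlinearity we use one elementary bound. If $u$ is $\Lambda$-Lipschitz on $D$, then
$$\|g(\cdot,u)\|_{C^\alpha(D)}\le(1+\Lambda)\|g\|_{C^\alpha(D\times I)}.\tag{7}$$

## 3. Interior regularity

**Proposition 2.** *Let $u$ be a weak solution of $Lu=f$ with $M<\infty$. Let $R\le1$ and $B_{3R}=B_{3R}(x_0)\subset\Omega$. Then, with $C=C(n,s,\alpha,R)$,*
$$\|u\|_{C^{1,\alpha}(B_R)}\le C\big(M+\|f\|_{L^\infty(B_{3R})}\big),\tag{8}$$
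$$\|u\|_{C^{2,\alpha}(B_R)}\le C\big(M+\|u\|_{C^\alpha(B_{3R})}+\|f\|_{C^\alpha(B_{3R})}\big).\tag{9}$$

*Proof.* Translate so that $x_0=0$. Fix an integer $\ell$ with $\ell(1-s)>n+3$, and take $r=R/\ell$. Let $w=u+K*u$, so that $\|w\|_\infty\le CM$. By (5), (6) and (P1), the $C^{1,\alpha}$ and $C^{2,\alpha}$ norms of $w$ on $B_{2R}$ are bounded by the right sides of (8) and (9), respectively.

Write $K^{*j}$ for the $j$-fold convolution, with $K^{*0}=\delta_0$. Telescoping gives
$$u=\sum_{j=0}^{\ell-1}(-1)^jK^{*j}*w+(-1)^\ell K^{*\ell}*u .$$
Each $K^{*j}$ here is supported in $B_R$ and has mass $\|K\|_1^j$. So the Hölder norms of the sum on $B_R$ are at most a constant times those of $w$ on $B_{2R}$.

For the last term, use Lemma 1(1) with exponent $1-s$ and $h=\pi\xi/|\xi|^2$:
$$2|\widehat K(\xi)|=|(e^{ih\cdot\xi}-1)\widehat K(\xi)|\le\|K(\cdot+h)-K\|_1\le C|\xi|^{-(1-s)}.$$
Since $\widehat K$ is also bounded, $(1+|\xi|)^3\widehat K^{\,\ell}$ is integrable. Therefore $K^{*\ell}\in C_c^3(\mathbb R^n)$, and $\|K^{*\ell}*u\|_{C^3(\mathbb R^n)}\le CM$. ∎

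**Proof of (d) and (e).** Put $f=g(\cdot,u)$ and $R=\min\{1,\rho\}/18$. Centre all balls at an arbitrary point of $\overline V$, so that $B_{9R}\subset U$. By (8) with radius $3R$,
$$\|u\|_{C^{1,\alpha}(B_{3R})}\le C\big(M+\|g\|_{L^\infty(U\times I)}\big).$$
Under the hypothesis of (e), this and (7) give $\|f\|_{C^\alpha(B_{3R})}\le CG(1+M+G)$. Then (9) gives
$$\|u\|_{C^{2,\alpha}(B_R)}\le C(M+G)(1+G).$$
These bounds are uniform in the centre. Hölder quotients of points at distance at least $R$ are controlled by the sup norms, so (d) and (e) follow. ∎

## 4. Boundedness

**Proof of (a).** By (2) and the Sobolev inequality, $g(\cdot,u)\in L^{p/(p-1)}(\Omega)$. By Plancherel's theorem, $\mathcal E(v,v)\le C\|v\|^2_{H^1(\mathbb R^n)}$. So (1) extends by density to all $\varphi\in H_0^1(\Omega)$.

For $t\ge1$, put
$$A_t=\{|u|>t\},\qquad w_t=(|u|-t)_+,\qquad y(t)=\int w_t=\int_t^\infty|A_\tau|\,d\tau .$$
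Test (1) with $\varphi=\operatorname{sign}(u)\,w_t$. This is a nondecreasing function of $u$, so $\mathcal E(u,\varphi)\ge0$. Hence $\int|\nabla w_t|^2\le2c\int|u|^{p-1}w_t$. Since $|u|=t+w_t$ on $A_t$, the Sobolev inequality yields
$$\|w_t\|_p^2\le C_0\big(\|w_t\|_p^p+t^{p-1}y(t)\big),\tag{10}$$
where $C_0$ depends only on $p$, $c$ and the Sobolev constant.

We claim that there is $\varepsilon=\varepsilon(p,C_0)>0$ such that
$$\lambda\ge1\ \text{ and }\ \int_{A_\lambda}|u|^p\le\varepsilon\quad\Longrightarrow\quad M\le2\lambda.\tag{11}$$
Take $\varepsilon$ so small that $C_0\varepsilon^{(p-2)/p}\le\frac12$. For $t\in[\lambda,2\lambda]$, the first term on the right of (10) can then be absorbed on the left. With Hölder's inequality and $C_1=2^pC_0$, we obtain
$$y(t)^2\le\|w_t\|_p^2\,|A_t|^{2-2/p}\le C_1\lambda^{p-1}y(t)\,|A_t|^{1/\theta},\qquad\theta:=\frac p{2p-2}<1 .$$

Suppose that $M>2\lambda$. Then $Y(\tau)=\lambda^{p-1}y(\lambda\tau)$ is positive and Lipschitz on $[1,2]$, and $-Y'(\tau)=\lambda^p|A_{\lambda\tau}|$ almost everywhere. The last inequality becomes $Y\le C_1(-Y')^{1/\theta}$, that is,
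$$-(Y^{1-\theta})'\ge(1-\theta)C_1^{-\theta}.$$
Integrating over $[1,2]$ gives $Y(1)^{1-\theta}\ge(1-\theta)C_1^{-\theta}$. But $Y(1)\le\int_{A_\lambda}|u|^p\le\varepsilon$. This is a contradiction if $\varepsilon$ is small enough, and (11) follows.

Since $u\in L^p$, the hypothesis of (11) holds for large $\lambda$. So $u$ is bounded. Finally, $\int_{A_\lambda}|u|^p\le\lambda^{p-m}\int|u|^m$, so we may take
$$\lambda=\Big(1+\varepsilon^{-1}\int_\Omega|u|^m\Big)^{1/(m-p)}$$
in (11). This proves the estimate. ∎

## 5. Regularity up to the boundary

**Proposition 3.** *Let $u$ be a bounded Dirichlet solution of $Lu=f$, with $f\in L^\infty(\Omega)$. With $C=C(n,s,\alpha,\Omega)$:*

1. *If $\alpha\le2-2s$ and $\partial\Omega\in C^{1,\alpha}$, then $\|u\|_{C^{1,\alpha}(\overline\Omega)}\le C(M+\|f\|_{L^\infty(\Omega)})$.*
2. *If $\alpha\le1-2s$ and $\partial\Omega\in C^{2,\alpha}$, then $\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C(M+\|f\|_{C^\alpha(\overline\Omega)})$.*

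*Proof.* Since $u\in H^1(\mathbb R^n)$, we have $\Delta(K*u)=\operatorname{div}(K*\nabla u)$. Thus (5) says that
$$u=\Gamma F+Tu,\qquad\text{where } Tv:=\Gamma\operatorname{div}(K*\nabla v)\ \text{ for }v\in H_0^1(\Omega).\tag{12}$$
Testing the equation for $Tv$ with $Tv$, and using Young's inequality, gives
$$\|\nabla Tv\|_2\le\|K\|_1\|\nabla v\|_2 .$$
By (P2) and (3), both with exponent $\alpha/2$,
$$\|\nabla Tv\|_\infty\le C\,N_{\alpha/2}(K)\|\nabla v\|_\infty,$$
with $C$ independent of $r$. Lemma 1(1) gives $\|K\|_1\le N_{\alpha/2}(K)\le Cr^{\alpha/2}$. So we can fix $r=r(n,s,\alpha,\Omega)$ such that both inequalities hold with factor $\frac12$.

The first inequality and (12) give $u=\sum_{j\ge0}T^j\Gamma F$ in $H^1_0(\Omega)$. The second, with (P2) and (6), then gives
$$\|\nabla u\|_\infty\le2\|\nabla\Gamma F\|_\infty\le C\big(M+\|f\|_{L^\infty(\Omega)}\big).\tag{13}$$
In particular, $u$ is Lipschitz on $\mathbb R^n$.

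In case 1, Lemma 1(1) and (3) give $\|K*\nabla u\|_{C^\alpha}\le C\|\nabla u\|_\infty$. Apply (P2) to (12), and use (6) and (13).

In case 2, Lemma 1(2) and (3) show that
$$\operatorname{div}(K*\nabla u)=\sum_i\partial_iK*\partial_iu$$
has $C^\alpha$ norm at most $C\|\nabla u\|_\infty$. Also $\|u\|_{C^\alpha}\le3M+\|\nabla u\|_\infty$. Apply (P3) to (12), and use (6) and (13). ∎

**Proof of (b) and (c).** By (a), $u$ is bounded. By (2), $f=g(\cdot,u)$ satisfies $\|f\|_\infty\le c(1+M^{p-1})$. Since $M\le1+M^{p-1}$, Proposition 3(1) gives (b).

Under the hypotheses of (c), the bounds (13) and (7) give
$$\|f\|_{C^\alpha(\overline\Omega)}\le C(1+M^{p-1})\|g\|_{C^\alpha(\overline\Omega\times I)}.$$
Proposition 3(2) now gives (c). This completes the proof of the Theorem. ∎

**Remark (why divergence form).** The zero extension of a solution generally has a corner at $\partial\Omega$. For $s>1/2$, the model corner satisfies $(-\Delta)^s(x_n)_+=-Cx_n^{1-2s}$ in $\{x_n>0\}$, with $C>0$. This is in $L^q$ near the boundary only for $q<1/(2s-1)$. We therefore avoid treating $(-\Delta)^su$ as an $L^q$ right-hand side, and do not use the $W^{2,q}$ estimate stated in [1, Theorem 4.1] for $n<q<n/(2s-1)$. In divergence form the corner does no harm, because $K*\nabla u\in C^{2-2s}$ as soon as $\nabla u$ is bounded.
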